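\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\BV}{\mathrm{BV}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Wegner estimates on manifolds by coupling]
{Wegner estimates on manifolds by coupling and the min-max principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{integrated density of states, Wegner estimate, random metrics,
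  Schr\"odinger operators on manifolds, coupling}
\subjclass[2020]{35J10; 82B44}

\begin{abstract}
  We give a short proof of the Wegner estimates of Lenz, Peyerimhoff,
  Post and Veseli\'c for alloy-type potentials and alloy-type metrics on
  covering manifolds. The random configuration is coupled with a shifted
  copy of itself, and Dirichlet holes are cut out where the coupling
  fails. The effect of the holes is bounded by means of one cut-off
  function and the Poincar\'e inequality on a cube.

  The argument also improves the dependence on the interval length from
  $\eps^{1/p}$, $p>1$, to $\eps|\log\eps|^d$, and it uses no bounds on
  derivatives of the metric.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this note is the expected number of eigenvalues which a
random Schr\"odinger operator on a bounded piece of a manifold has in a
short energy interval. Upper bounds on this number are named after Wegner
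\cite{Weg81}. If they are proportional to the volume, they yield a modulus
of continuity for the integrated density of states (IDS). On covering
manifolds this is of particular interest, because there a periodic
Laplacian can have eigenvalues \cite{KOS89}, and then its IDS has jumps.

Lenz, Peyerimhoff, Post and Veseli\'c \cite{LPPV08} showed that disorder
removes such jumps. They treat two models, with an alloy-type potential
(RAP) and with an alloy-type conformal metric (RAM). Their main results
are Wegner estimates which are linear in the volume and H\"older
continuous in the energy, with any exponent below one. The proof rests on
the $L^p$-theory of the spectral shift function \cite{CHN01}. This calls
for bounds on differences of resolvent powers in Schatten classes of
exponent less than one. These are obtained from commutator expansions and
from elliptic regularity, extension and embedding theorems which have to
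be uniform in the metric and in the domain.

For potentials in Euclidean space other routes are known. Spectral
averaging gives bounds which are linear in the energy \cite{CH94,CHK07},
but it relies on a monotone dependence on the random variables, which RAM
lacks. Hundertmark, Killip, Nakamura, Stollmann and Veseli\'c
\cite{HKNSV06} obtained the modulus $\eps|\log\eps|^d$ from the
Feynman--Kac formula, singular value estimates and the spectral shift
function. For random second order coefficients, the absence of such
estimates is the reason for the quadratic volume factor in \cite{Dic20}.
On metric graphs with random edge lengths, finite rank bounds take their
place \cite{LPPV09}.

We prove both estimates of \cite{LPPV08} by one argument which involves
only quadratic forms. In either model, a shift of \emph{all} random
variables by an amount of order $\eps$ moves the eigenvalues across an
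interval of length $2\eps$. We construct two configurations, each with the
given distribution, which are related by such a shift except at a random
set of sites of density $O(\eps)$. On test functions vanishing near these
sites, the two operators can be compared directly. We show that the
restriction to such test functions costs at most $C|\log\eps|^d$
eigenvalues per site, if an error $\eps$ in the energy is allowed. Taking
expectations finishes the proof. No spectral shift theory, trace ideals,
heat kernels, derivatives of eigenvalues or elliptic regularity are needed.

Several ingredients have predecessors. The use of a common shift as a
scaling of the metric is taken from \cite{LPPV08} and is related to
\cite{Klo95}. Our coupling for RAP is a probabilistic form of the monotone
shift arguments in \cite{Sto00,HKNSV06}. For RAM we use the classical
maximal coupling \cite{Lin92}, which replaces the integration by parts in
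\cite{HK02,KV06,LPPV08}. Densities of states for two different single site
distributions on the lattice are compared in \cite{Sha19}.
Proposition~\ref{p-holes} below is a counterpart for counting functions of
the spectral shift bound in \cite{HKNSV06}, where an exponentially small
error is also balanced against a Weyl-type count. We derive it from the IMS
localization formula \cite{CFKS87}. Cut-offs which put almost all of the
localization error on one of the two pieces are familiar from the work of
Vugal'ter and Zhislin on few-body systems, e.g.~\cite{VZ82}. To our
knowledge, the combination of a coupling with Dirichlet holes is new.

Section~\ref{s-model} contains the two models and the results. The Wegner
estimates are derived in Sections~\ref{s-RAP} and~\ref{s-RAM} from the
deterministic Proposition~\ref{p-holes}, which is proved in
Section~\ref{s-holes}.

\section{Model and results}
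\label{s-model}

Let $(X,g_0)$ be a smooth $d$-dimensional Riemannian manifold without
boundary. A group $\Gamma$ acts on it by isometries, freely, properly
discontinuously and with compact quotient; in particular $X$ is complete.
We fix a relatively compact fundamental domain $\cF$. For $A\subset\Gamma$,
$K\subset X$ and a function $w$ on $X$ we write
$AK:=\bigcup_{\gamma\in A}\gamma K$ and $w_\gamma:=w\circ\gamma^{-1}$.

\begin{dfn}
  Let $c\ge1$. A pair $(g,V)$ consisting of a Riemannian metric and a
  potential is \emph{$c$-admissible} if
  \begin{equation}\label{e-equiv}
    c^{-1}g_0\le g\le c\,g_0
  \end{equation}
  and $0\le V\in L^s_{\mathrm{loc}}(X)$ for some $s>\max\{1,d/2\}$.
\end{dfn}

Let $\Lambda\subset X$ be open and relatively compact. The Dirichlet
restriction $H$ of $-\Delta_g+V$ to $\Lambda$ is the operator in
$L^2(\Lambda,g)$ associated with the form
\[
  \fh(\psi):=\int_\Lambda\bigl(|\nabla\psi|_g^2+V|\psi|^2\bigr)\dd\vol_g,
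  \qquad \psi\in H^1_0(\Lambda).
\]
We call $H$ $c$-admissible, too, and extend elements of $H^1_0(\Lambda)$
by zero to $X$. The form domain does not depend on $(g,V)$, and the
spectrum is discrete. Denote by $n(H,E)$ the number of eigenvalues not
exceeding $E$, with multiplicity. By the min-max principle,
\begin{equation}\label{e-minmax}
  n(H,E)=\max\bigl\{\dim W \bigm| W\subset H^1_0(\Lambda)\text{ a subspace},\
  \fh\le E\|\cdot\|^2\text{ on }W\bigr\},
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(\Lambda,g)$. A comparison of Rayleigh
quotients shows that $n(H,E)$ is at most the number of Dirichlet
eigenvalues of $-\Delta_{g_0}$ on $\Lambda$ up to $c^{d+1}E$.

If $(g_\omega,V_\omega)$ is a random, jointly measurable, $c$-admissible
pair, we write $H^\Lambda_\omega$ for the operator and $P^\Lambda_\omega$
for its spectral projections. Each eigenvalue is measurable in $\omega$,
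since its min-max formula can be restricted to subspaces spanned by
elements of a countable dense subset of $H^1_0(\Lambda)$. Thus
$n(H^\Lambda_\omega,E)$ is a bounded random variable. For a compactly
supported function $w$ we need the finite set
\[
  \Lambda^+(w):=\{\gamma\in\Gamma\mid \supp w_\gamma\cap\Lambda\ne\emptyset\}.
\]

The first model has a random potential.

\begin{dfn}[RAP]\label{d-RAP}
  The model RAP is given by the following data.
  \begin{enumerate}
  \item[(P1)] The random variables $q_\gamma\ge0$, $\gamma\in\Gamma$, are
    i.i.d.\ with a bounded density $f$.
  \item[(P2)] The function $v\ge0$ has compact support and lies in $L^s(X)$
    for some $s>\max\{1,d/2\}$. Moreover
    $\sum_\gamma v_\gamma\ge\lambda$ almost everywhere for some $\lambda>0$.
    (This holds if $v\ge\lambda\chi_\cF$.)
  \item[(P3)] $V_\omega=V_\per+\sum_\gamma q_\gamma(\omega)v_\gamma$, where
    $V_\per\ge0$ is bounded and periodic.
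  \item[(P4)] The jointly measurable random metric $g_\omega$ is independent
    of $\{q_\gamma\}_\gamma$ and satisfies \eqref{e-equiv} with a
    non-random $c$.
  \end{enumerate}
\end{dfn}

\begin{thm}[Wegner estimate for RAP]\label{t-RAP}
  For the model RAP and every $E_0\ge0$ there is a constant $C$ such that
  \[
    \EE\bigl[\Tr P^\Lambda_\omega([E-\eps,E+\eps])\bigr]
    \le C\,\frac{\|f\|_\infty}{\lambda}\,\eps\,|\log\eps|^d\,\#\Lambda^+(v)
  \]
  for all $E\le E_0$, $0<\eps\le1/2$ and all relatively compact open sets
  $\Lambda$. The constant depends only on $E_0$, $(X,g_0)$, $\Gamma$, $c$
  and $\supp v$.
\end{thm}

In the second model the metric itself is of alloy type.

\begin{dfn}[RAM]\label{d-RAM}
  The model RAM is given by the following data.
  \begin{enumerate}
  \item[(M1)] The random variables $r_\gamma$, $\gamma\in\Gamma$, are
    i.i.d.\ with a compactly supported density $h$ whose total variation
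    $\|h\|_\BV$ on $\RR$ is finite.
  \item[(M2)] $u\in C^\infty_{\mathrm c}(X)$ satisfies $u\ge\kappa\chi_\cF$
    for some $\kappa>0$.
  \item[(M3)] $g_\omega=\bigl(\sum_\gamma \mathrm e^{r_\gamma(\omega)}
    u_\gamma\bigr)g_0$ and $V_\omega=0$.
  \end{enumerate}
\end{dfn}

We may assume that all $r_\gamma$ take values in $\supp h$. The continuous
periodic function $\sum_\gamma u_\gamma$ is bounded and strictly positive.
Hence $g_\omega$ satisfies \eqref{e-equiv} with a constant $c$ determined
by $u$ and $\supp h$.

\begin{thm}[Wegner estimate for RAM]\label{t-RAM}
  For the model RAM and every $a\ge1$ there is a constant $C$ such that
  \[
    \EE\bigl[\Tr P^\Lambda_\omega([E-\eps,E+\eps])\bigr]
    \le C\,\|h\|_\BV\,\eps\,|\log\eps|^d\,\#\Lambda^+(u)
  \]
  whenever $0<\eps\le1/2$, $[E-\eps,E+\eps]\subset[1/a,a]$, and $\Lambda$ is
  open and relatively compact. The constant depends only on $a$, $(X,g_0)$,
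  $\Gamma$, $u$ and $\supp h$.
\end{thm}

\begin{rem}
  These theorems contain Theorems~2.11 and~2.14 of \cite{LPPV08} (numbering
  of the arXiv version). The models of that paper satisfy
  Definitions~\ref{d-RAP} and~\ref{d-RAM}. If $\Lambda$ is the interior of
  the smoothed union of fundamental domains $\Lambda(I)$ used there, then
  $\Lambda^+$ is contained in the index set $I^+$ of that paper. For every
  $p>1$ we have $\eps|\log\eps|^d\le C_{p,d}\,\eps^{1/p}$ on ${]}0,1/2]$.
  The case $\eps=0$ follows by letting $\eps\downarrow0$, for RAM after
  replacing $a$ by $2a$. We do not claim a bound without the logarithm.
\end{rem}

To pass to the IDS, let $I_l\subset\Gamma$ be finite, non-empty sets and
let $\Lambda_l$ be the interior of $I_l\overline\cF$. Suppose that there is
a non-random, non-decreasing function $N$ such that almost surely
\begin{equation}\label{e-IDS}
  \lim_{l\to\infty}
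  \frac{\Tr P^{\Lambda_l}_\omega({]}{-}\infty,E{[})}{\vol_{g_\omega}\Lambda_l}
  =N(E)\qquad\text{at all continuity points $E$ of $N$.}
\end{equation}
In the ergodic setting of \cite{LPPV08} with amenable $\Gamma$, this holds
along tempered F{\o}lner sequences, and $N$ is the IDS
\cite[Thm.~4]{LPV04}.

\begin{cor}[Continuity of the IDS]
  Assume \eqref{e-IDS}. Let $J$ be a compact interval, contained in
  ${]}0,\infty{[}$ in the case of RAM. Then there is a constant $C$ such
  that
  \[
    N(E_2)-N(E_1)\le C\,(E_2-E_1)\,|\log(E_2-E_1)|^d
  \]
  for $E_1,E_2\in J$ with $0<E_2-E_1\le1/2$.
\end{cor}

\begin{proof}
  Proper discontinuity and \eqref{e-equiv} give
  $\#\Lambda_l^+\le C'\#I_l\le C''\vol_{g_\omega}\Lambda_l$. For continuity
  points $E_1,E_2$ the claim thus follows from the Wegner estimates and
  Fatou's lemma. In general, approximate $E_1$ from below and $E_2$ from
  above by continuity points.
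\end{proof}

\section{Wegner estimate for alloy-type potentials}
\label{s-RAP}

We begin with two statements which serve both models. For a closed set
$S\subset X$, define $n(H,E;S)$ as in \eqref{e-minmax}, but admit only
subspaces $W$ whose elements vanish almost everywhere on $S$. We think of
$S$ as a union of Dirichlet holes. The following bound on their effect is
proved in Section~\ref{s-holes}.

\begin{prp}\label{p-holes}
  Let $K\subset X$ be compact, $c\ge1$ and $E_0\ge0$. There is a constant
  $C_0$, depending only on these data, $(X,g_0)$ and $\Gamma$, such that
  \[
    n(H,E)\le n(H,E+\eps;AK)+C_0\,|\log\eps|^d\,\#A
  \]
  for every $c$-admissible operator $H$ on any relatively compact open set,
  every finite $A\subset\Gamma$, and all $E\le E_0+1$, $0<\eps\le1/2$.
\end{prp}

It is essential that the error in the energy is $\eps$ regardless of the
number of holes. This reduces a Wegner estimate to the construction of a
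coupling.

\begin{lem}\label{l-coupling}
  Let $E\le E_0$, $0<\eps\le1/2$ and $E'<E-\eps$. Suppose that some
  probability space carries a random finite set $A\subset\Gamma$ and two
  random $c$-admissible operators $H,H'$ on $\Lambda$, each of whose
  spectra is distributed like that of $H^\Lambda_\omega$. If almost surely
  \begin{equation}\label{e-compare}
    n(H,E+2\eps;AK)\le n(H',E'),
  \end{equation}
  then
  \[
    \EE\bigl[\Tr P^\Lambda_\omega([E-\eps,E+\eps])\bigr]
    \le C_0\,|\log\eps|^d\,\EE[\#A].
  \]
\end{lem}

\begin{proof}
  Proposition~\ref{p-holes} and \eqref{e-compare} give
  \[
    n(H,E+\eps)-n(H',E')\le C_0\,|\log\eps|^d\,\#A.
  \]
  The left side has the same expectation as
  $n(H^\Lambda_\omega,E+\eps)-n(H^\Lambda_\omega,E')$. This is the number of
  eigenvalues in ${]}E',E+\eps]$, an interval containing $[E-\eps,E+\eps]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-RAP}]
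  Put $K:=\supp v$, $\Lambda^+:=\Lambda^+(v)$, $t:=4\eps/\lambda$ and
  $\theta:=t\|f\|_\infty$. Let $F$ be the distribution function of
  $q_\gamma$, and let $Q(y):=\min\{x\mid F(x)\ge y\}$ for $0<y<1$. Since
  $F(Q(y)-t)\ge F(Q(y))-\theta\ge y-\theta$, we have
  \begin{equation}\label{e-quantile}
    Q(y-\theta)\le Q(y)-t\qquad\text{if }\theta<y<1.
  \end{equation}
  Let $U_\gamma$, $\gamma\in\Lambda^+$, be uniformly distributed on
  ${]}0,1{[}$, independent of each other and of the random metric. The
  fractional parts $U'_\gamma$ of $U_\gamma-\theta$ have the same
  properties. Define $H$ and $H'$ with the same random metric and with the
  variables $Q(U_\gamma)$ and $Q(U'_\gamma)$, respectively, in place of
  $q_\gamma$. The sites outside $\Lambda^+$ do not contribute on $\Lambda$.
  By (P1) and (P4), both operators are distributed like $H^\Lambda_\omega$.
  The set $A:=\{\gamma\in\Lambda^+\mid U_\gamma\le\theta\}$ satisfies
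  $\EE[\#A]\le\theta\,\#\Lambda^+$.

  On $\Lambda\setminus AK$ only the functions $v_\gamma$ with
  $\gamma\in\Lambda^+\setminus A$ can be non-zero. There, by
  \eqref{e-quantile} and (P2), the two potentials obey
  \[
    V'\le V-t\sum_\gamma v_\gamma\le V-4\eps.
  \]
  So $\fh'(\psi)\le\fh(\psi)-4\eps\|\psi\|^2$ whenever $\psi$ vanishes on
  $AK$. By \eqref{e-minmax}, this gives \eqref{e-compare} with
  $E'=E-2\eps$. Lemma~\ref{l-coupling} completes the proof.
\end{proof}

\begin{rem}
  The density was used only for \eqref{e-quantile}. For an arbitrary single
  site distribution $\mu$ on $[0,\infty{[}$, the proof works with
  $\theta:=\sup_x\mu([x,x+t])$ and gives the bound
  $C_0\,\theta\,|\log\eps|^d\,\#\Lambda^+$.
\end{rem}

\section{Wegner estimate for alloy-type metrics}
\label{s-RAM}

Without monotonicity, the two configurations have to differ by
\emph{exactly} the same amount at most sites. Bounded variation of $h$
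makes this possible.

\begin{proof}[Proof of Theorem~\ref{t-RAM}]
  Put $K:=\supp u$, $\Lambda^+:=\Lambda^+(u)$, $E_0:=a$, $t:=3a\eps$ and
  $E':=\mathrm e^{-t}(E+2\eps)$. From $E-\eps\ge1/a$ we get
  $E+2\eps\le(1+t)(E-\eps)$, and hence $E'<E-\eps$.

  Let $m(x):=\min\{h(x),h(x+t)\}$. The functions $h_1:=h-m$ and
  $h_2:=h-m(\cdot-t)$ are non-negative and have the same integral $\theta$,
  with
  \[
    \theta\le\int_\RR|h(x+t)-h(x)|\dd x\le t\,\|h\|_\BV.
  \]
  Generate a pair $(r,r')$ as follows. With probability $1-\theta$, draw $r$
  from the density $m/(1-\theta)$ and set $r':=r+t$. With probability
  $\theta$, draw $r$ and $r'$ independently from the densities $h_1/\theta$
  and $h_2/\theta$. Then $r$ and $r'$ both have density $h$.

  Take independent copies $(r_\gamma,r'_\gamma)$, $\gamma\in\Gamma$, of this
  pair. Let $g,g'$ be the resulting metrics (M3), and let $H,H'$ be their
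  Dirichlet Laplacians on $\Lambda$. Both operators are distributed like
  $H^\Lambda_\omega$. The set
  $A:=\{\gamma\in\Lambda^+\mid r'_\gamma\ne r_\gamma+t\}$ satisfies
  \[
    \EE[\#A]\le\theta\,\#\Lambda^+\le3a\eps\,\|h\|_\BV\,\#\Lambda^+.
  \]

  On $\Lambda\setminus AK$ we have $g'=\mathrm e^tg$. If
  $\psi\in H^1_0(\Lambda)$ vanishes almost everywhere on $AK$, then so does
  its gradient \cite[Lemma~7.7]{GT83}. For such $\psi$,
  \[
    \fh'(\psi)=\mathrm e^{t(d/2-1)}\,\fh(\psi),\qquad
    \|\psi\|^2_{L^2(\Lambda,g')}=\mathrm e^{td/2}\,\|\psi\|^2_{L^2(\Lambda,g)}.
  \]
  Thus the Rayleigh quotient is multiplied by $\mathrm e^{-t}$, and
  \eqref{e-compare} follows from \eqref{e-minmax}. Now apply
  Lemma~\ref{l-coupling}.
\end{proof}

\section{Eigenvalue bounds for Dirichlet holes}
\label{s-holes}

It remains to prove Proposition~\ref{p-holes}. Recall the Poincar\'e
inequality on a Euclidean cube $D$ of side length $1/\ell$: if
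$\psi\in H^1(D)$ has mean zero, then
$\ell^2\int_D|\psi|^2\le\int_D|\nabla\psi|^2$. It has the following
consequence.

\begin{lem}\label{l-poincare}
  Let $K_1\subset X$ be compact and $c\ge1$. There is a constant $C_1$ such
  that for every finite $A\subset\Gamma$ and every integer $\ell\ge1$ there
  is a subspace $Z\subset H^1(X)$ of codimension at most $C_1\ell^d\,\#A$
  with
  \[
    \ell^2\int_{AK_1}|\psi|^2\dd\vol_g\le C_1\int_X|\nabla\psi|_g^2\dd\vol_g
  \]
  for all $\psi\in Z$ and all metrics $g$ satisfying \eqref{e-equiv}.
\end{lem}

\begin{proof}
  Cover $K_1$ by sets $D_1,\dots,D_L$, each of which is the closed unit cube
  in some chart, and transport these charts by $\Gamma$. By the invariance
  of $g_0$ and \eqref{e-equiv}, $g$ is comparable to the Euclidean metric on
  all cubes $\gamma D_i$, with one constant. Divide each $\gamma D_i$,
  $\gamma\in A$, into $\ell^d$ cubes of side length $1/\ell$. Let $Z$
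  consist of the functions whose Euclidean mean vanishes on each of these
  $L\ell^d\,\#A$ small cubes. Now add up their Poincar\'e inequalities. By
  proper discontinuity, the number of sets $\gamma D_i$ containing a given
  point is bounded independently of the point and of $A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-holes}]
  We may assume $AK\ne\emptyset$. Let $\varrho:=\dist_{g_0}(\cdot,AK)$, and
  let $K_1$ be the closed $1$-neighborhood of $K$ with respect to $g_0$,
  which is compact.

  \smallskip\noindent\emph{First step: the cut-off.}
  Set $k:=\log(\pi^2c/\eps)$ and
  \[
    \varphi:=\frac\pi2\,\frac{\sinh\bigl(k(1-\varrho)_+\bigr)}{\sinh k}.
  \]
  This Lipschitz function takes values in $[0,\pi/2]$, equals $\pi/2$ on
  $AK$ and vanishes outside $AK_1$. Since $\varrho$ has Lipschitz constant
  one and $\cosh^2=\sinh^2+1$, we have almost everywhere
  \[
    |\nabla\varphi|_{g_0}^2\le k^2\varphi^2+\Bigl(\frac{\pi k}{2\sinh k}\Bigr)^2.
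  \]
  The last term is at most $\pi^2\mathrm e^{-k}=\eps/c$, because
  $\sinh k=2\sinh\frac k2\cosh\frac k2\ge\frac k2\,\mathrm e^{k/2}$. Using
  \eqref{e-equiv} and $\varphi\le\frac\pi2\sin\varphi$, we obtain
  \begin{equation}\label{e-cutoff}
    |\nabla\varphi|_g^2\le\eps+3ck^2\sin^2\varphi.
  \end{equation}

  \smallskip\noindent\emph{Second step: localization.}
  For $\psi\in H^1_0(\Lambda)$ put $\psi_1:=\psi\cos\varphi$ and
  $\psi_2:=\psi\sin\varphi$. Both lie in $H^1_0(\Lambda)$; the first
  vanishes on $AK$ and the second outside $AK_1$. We have
  $|\psi_1|^2+|\psi_2|^2=|\psi|^2$, and the product rule gives the IMS
  formula
  \[
    |\nabla\psi_1|_g^2+|\nabla\psi_2|_g^2
    =|\nabla\psi|_g^2+|\nabla\varphi|_g^2\,|\psi|^2.
  \]
  Choose a subspace $W$ of dimension $n(H,E)$ on which
  $\fh\le E\|\cdot\|^2$. By \eqref{e-cutoff}, every $\psi\in W$ satisfies
  \begin{equation}\label{e-IMS}
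    \fh(\psi_1)+\fh(\psi_2)
    \le(E+\eps)\|\psi_1\|^2+(E+\eps+3ck^2)\|\psi_2\|^2.
  \end{equation}

  \smallskip\noindent\emph{Final step: removal of $\psi_2$.}
  Let $\ell$ be the least positive integer with
  $\ell^2\ge C_1(E_0+3+3ck^2)$, and take $Z$ from Lemma~\ref{l-poincare}.
  The subspace $W':=\{\psi\in W\mid\psi_2\in Z\}$ has dimension at least
  $n(H,E)-C_1\ell^d\,\#A$. For $\psi\in W'$, the lemma and $V\ge0$ give
  \[
    \fh(\psi_2)\ge(E_0+3+3ck^2)\|\psi_2\|^2\ge(1+E+\eps+3ck^2)\|\psi_2\|^2.
  \]
  Subtracting this from \eqref{e-IMS} leaves
  \[
    \fh(\psi_1)+\|\psi_2\|^2\le(E+\eps)\|\psi_1\|^2,\qquad\psi\in W'.
  \]
  In particular $\psi_1=0$ forces $\psi_2=0$, so the map
  $\psi\mapsto\psi_1$ is injective on $W'$. Its range consists of functions
  which vanish on $AK$ and satisfy $\fh\le(E+\eps)\|\cdot\|^2$. Therefore
  \[
    n(H,E+\eps;AK)\ge\dim W'\ge n(H,E)-C_1\ell^d\,\#A.
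  \]
  Since $|\log\eps|\ge\log2$, we have $\ell\le C|\log\eps|$ with $C$
  depending only on $C_1$, $c$ and $E_0$. This proves the proposition.
\end{proof}

\end{document}
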